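\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}{\mathsf{t}_N}
\newcommand{\rsa}{\rightsquigarrow}

\title{A short proof of the scaling limit\\ of the adaptive contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adaptive contact process is a contact process on the torus $(\Z/N\Z)^d$ whose birth rate is an inherited trait, subject to rare mutations. Gonz\'alez Casanova, T\'obi\'as and Valesin showed that, on the time scale of the mutations, the trait of the population converges to a Markov jump process. We give a short proof of their theorem, under weaker assumptions on the mutation probability. Its only non-elementary input is the classical exponential bound for finite extinction times of the supercritical one-type contact process on $\Z^d$. A single random walk, run backwards in time, shows that both the fixation of a mutant and the return to equilibrium take a time $O(N)$.
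\end{abstract}

\noindent{\small\textit{MSC:} 60K35, 60F99, 92D15.\\
\textit{Keywords:} adaptive contact process, multitype contact process, fixation, trait substitution sequence.}

\section{Introduction}

In Harris' contact process~\cite{H74}, an individual dies at rate one and places offspring on each empty neighboring site at rate $\lambda$. When $\lambda$ exceeds the critical value $\lambda_c=\lambda_c(\Z^d)$, the population can live forever on $\Z^d$, and it lives for a very long time on a large torus.

Gonz\'alez Casanova, T\'obi\'as and Valesin~\cite{GTV} let the birth rate itself evolve: now and then, a child receives a rate different from that of its parent. If this is rare enough, each mutant family either disappears or replaces the residents before the next mutant is born. The main theorem of~\cite{GTV} says that the successive resident rates then form, in the limit, a Markov jump process. It is a spatial counterpart of Champagnat's derivation~\cite{C06} of the trait substitution sequence.

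The proof in~\cite{GTV} builds on metastability theorems for finite boxes and on the analysis of the asymmetric two-type process in~\cite{MPV}. The purpose of this paper is to give a much shorter proof which relies on neither.

\subsection{Model and results}

Fix $d\ge1$ and write $\Z^d_N=(\Z/N\Z)^d$. The parameters of the model are numbers $\delta_N\in(0,1)$, a measurable function $b:(0,\infty)\to(0,\infty)$, and a probability kernel $K$ on $(0,\infty)$ such that $K(\lambda,\{\lambda\})=0$ for every $\lambda$. The \textit{adaptive contact process} $(X_{N,t})_{t\ge0}$ takes values in $[0,\infty)^{\Z^d_N}$. State $0$ stands for an empty site, and state $\lambda>0$ for an individual of type $\lambda$. Such an individual
\begin{itemize}
\item dies at rate one;
\item gives birth on each empty neighboring site at rate $\lambda$. With probability $\min(\delta_Nb(\lambda),1)$ the child is a mutant, with type drawn from $K(\lambda,\cdot)$; otherwise it has type $\lambda$.
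\end{itemize}
There is no explosion: deaths occur at total rate at most $N^d$, and the number of births never exceeds the number of deaths by more than $N^d$. We assume that
\begin{equation}\label{eq_delta}
\delta_NN^{d+1}\xrightarrow{N\to\infty}0\qquad\text{and}\qquad \frac{\log(1/\delta_N)}{N}\xrightarrow{N\to\infty}0.
\end{equation}

\noindent\textit{The landscape of a birth.}
We identify one-type configurations with their sets of occupied sites. For $\lambda>\lambda_c$, let $\mu_\lambda$ be the upper stationary distribution of the contact process on $\Z^d$, and put
\[
q_\lambda(B):=\lambda\,\one\{o\notin B\}\,\#\{x\in B:x\sim o\},\qquad
R(\lambda):=\int q_\lambda\,\dd\mu_\lambda,\qquad
\dd\hat\mu_\lambda:=\frac{q_\lambda}{R(\lambda)}\,\dd\mu_\lambda,
\]
where $o$ is the origin. In equilibrium, births at $o$ balance deaths at $o$, so $R(\lambda)$ equals the density of $\mu_\lambda$ and is positive.\smallskip

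\noindent\textit{The survival probability of a mutant.}
In Neuhauser's two-type contact process~\cite{N92}, two types follow the death and birth rules above, without mutation. Start it on $\Z^d$ with individuals of birth rate $\lambda$ on a set $B\not\ni o$ and one individual of birth rate $\lambda'$ at $o$. Let $S(\lambda,\lambda';B)$ be the probability that the family of the latter never dies out, and define
\[
\mathscr S(\lambda,\lambda'):=\one\{\lambda'>\lambda\}\int S(\lambda,\lambda';B)\,\hat\mu_\lambda(\dd B).
\]

\noindent\textit{The rescaled trait.}
For a configuration $\chi$, set $\Phi(\chi)=0$ if $\chi$ is empty, $\Phi(\chi)=\lambda$ if $\lambda$ is the only type present, and $\Phi(\chi)=\ast$ if several types are present. Let
\[
a_N:=\delta_NN^d,\qquad \tilde Z_{N,t}:=\Phi(X_{N,t/a_N}),
\]
and let $Z_{N,t}$ be the last value other than $\ast$ taken by $\tilde Z_{N,\cdot}$ on $[0,t]$.\smallskip

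\noindent\textit{The limit.}
Let $(Z_t)_{t\ge0}$ be the following jump process. In state $\lambda$, it draws a proposal $\lambda'$ from $K(\lambda,\cdot)$ at rate $b(\lambda)R(\lambda)$. It moves to $\lambda'$ with probability $\mathscr S(\lambda,\lambda')$, and otherwise remains at $\lambda$.

\begin{theorem}\label{thm_main}
Let $\lambda_0>\lambda_c$, $X_{N,0}\equiv\lambda_0$ and $Z_0=\lambda_0$. If \eqref{eq_delta} holds and $(Z_t)$ is non-explosive, then, as $N\to\infty$,
\begin{itemize}
\item[(a)] $\int_0^t\one\{\tilde Z_{N,s}=\ast\}\,\dd s\to0$ in probability, for every $t>0$;
\item[(b)] $(Z_{N,t})_{t\ge0}\to(Z_t)_{t\ge0}$ in distribution, in the Skorokhod topology.
\end{itemize}
\end{theorem}

\begin{remark}[Range of mutation probabilities]
In~\cite{GTV}, these conclusions are obtained when $\delta_NN^{d+1+\varepsilon_0}\to0$ for some $\varepsilon_0>0$ and $\log(1/\delta_N)=O(\log N)$. These conditions imply \eqref{eq_delta}, so Theorem~\ref{thm_main} contains the main theorem of that paper.
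\end{remark}

\subsection{Discussion}

The main difficulty is to show that the stronger of two types, unless it dies early, quickly eliminates the weaker one from the torus. In~\cite{GTV} this is deduced, by propagating good boxes, from a quantitative variant of a lemma of Mountford, Barrios Pantoja and Valesin~\cite{MPV}. A separate multiscale argument, based on Mountford's theorems~\cite{M93,M99}, shows that a one-type population reaches equilibrium and stays there.

Here, apart from basic properties of the graphical construction, we quote only the one-type estimate \eqref{eq_input}. It is a textbook consequence of the work of Bezuidenhout and Grimmett~\cite{BG90}, and it is also used in~\cite{GTV} and~\cite{MPV}. Three things shorten the proof.
\begin{itemize}
\item[(a)] We build a backward random walk along which the stronger type is necessarily transmitted. Each step involves at most one local choice, and the drift is obtained from a reflection symmetry (Lemma~\ref{lem_step}). One union bound over a space-time cone, directly on the torus, then gives fixation.
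\item[(b)] The same walk couples a one-type process with the process started from full occupancy, and the metastability we need follows from \eqref{eq_input} in a few lines (Lemma~\ref{lem_depth}). As a result, all we have to remember about the population between two mutations is its type and the fact that it is large.
\item[(c)] We compute the joint density of the time and the landscape of a mutation. This gives approximation in total variation, so no uniform estimate of $S(\lambda,\lambda';B)$ in terms of local functions of $B$ is needed.
\end{itemize}

Several ideas come from earlier work. The division into rounds, the marking of births, the process with truncated past and the martingale law of large numbers for births are from~\cite{GTV}. The renewal structure of ancestral lines is due to Neuhauser~\cite{N92}, following Kuczek~\cite{K89}; see~\cite{V10,MV16} for later treatments, including its construction by successive trials. The idea of steering an ancestral line with arrows reserved for the stronger type, so as to clear a cone of the weaker type, is that of~\cite{MPV}. Section~\ref{s_propagation} is a short implementation of this idea.

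\subsection{Organization of paper}

In Section~\ref{s_convergence} we reduce Theorem~\ref{thm_main} to two propositions, one on the appearance of a mutant and one on its fate. Section~\ref{s_prelim} sets up the graphical construction and states the key estimate, Proposition~\ref{prop_key}. The two propositions are deduced from it in Sections~\ref{s_appearance} and~\ref{s_fixation}. The key estimate is proved in Section~\ref{s_propagation}.

\subsection{Notation}

We write $\#A$ for cardinality, and $|\cdot|$ for the $\ell^1$ norm on $\R^d$ and for the graph distance to $o$ on $\Z^d_N$. The ball with center $u$ and radius $r$ in the graph distance is $Q(u,r)$. Balls $Q(o,r)$ with $r\le N/3$ in $\Z^d$ and in $\Z^d_N$ are identified. Total variation distance is denoted by $d_{\mathrm{TV}}$. Positive constants $c,C$ depend only on $d$ and the birth rates under consideration, and may change from line to line.

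A sequence of times $(t_N)$ is \textit{admissible} if $t_N/N\to\infty$ and $(\log t_N)/N\to0$. We put
\[
\tn:=\sqrt{N/a_N}.
\]
By \eqref{eq_delta}, we have $a_N\tn\to0$, and the sequences $(\tn)$ and $(s/a_N)$, for fixed $s>0$, are admissible.

\section{Convergence to the jump process}\label{s_convergence}

\subsection{The limiting chain}

For $\lambda>\lambda_c$, let $\pi_\lambda$ be the law of an independent pair $(\sigma,\Lambda)$, where $\sigma$ is exponential with parameter $b(\lambda)R(\lambda)$ and $\Lambda$ is the state of $(Z_t)$ after one proposal from $\lambda$, accepted or not. Put $\Lambda_0=\lambda_0$ and, given the earlier pairs, draw $(\sigma_j,\Lambda_j)$ from $\pi_{\Lambda_{j-1}}$. With $\Sigma_j:=\sigma_1+\dots+\sigma_j$, we have $Z_t=\Lambda_j$ for $t\in[\Sigma_j,\Sigma_{j+1})$.

Non-explosiveness implies that $\Sigma_j\to\infty$ almost surely. Indeed, accepted proposals cannot accumulate in finite time, and neither can the proposals made during the stay in any one state.

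\subsection{One round of mutation and competition}

Let $T_N$ be the time of the first mutation. On $\{T_N<\infty\}$, let $\mathscr L_N$ be the set of sites occupied just before $T_N$, translated so that the mutant is born at $o$; otherwise let $\mathscr L_N=\varnothing$. Let $\mu_{\lambda,N}$ be the law at time $N$ of the contact process on $\Z^d_N$ with rate $\lambda$ started from full occupancy, and put
\[
R_N(\lambda):=\int q_\lambda\,\dd\mu_{\lambda,N},\qquad \dd\hat\mu_{\lambda,N}:=\frac{q_\lambda}{R_N(\lambda)}\,\dd\mu_{\lambda,N}.
\]

\begin{proposition}[Appearance]\label{prop_appearance}
Let $\lambda>\lambda_c$ and $X_{N,0}=\lambda\one_{A_N}$, where $\#A_N\to\infty$. Then the total variation distance between the law of $(a_NT_N,\mathscr L_N)$ and $\mathrm{Exp}(b(\lambda)R(\lambda))\otimes\hat\mu_{\lambda,N}$ tends to zero.
\end{proposition}

\begin{proposition}[Competition]\label{prop_fixation}
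Let $\lambda>\lambda_c$, $\lambda'\in(0,\infty)\setminus\{\lambda\}$ and $X_{N,0}=\lambda\one_{B_N}+\lambda'\one_{\{o\}}$, where $B_N$ has law $\hat\mu_{\lambda,N}$. Then $\P(T_N\le\tn)\to0$, the number of individuals at time $\tn$ tends to infinity in probability, and
\[
\P(\Phi(X_{N,\tn})=\lambda')\to\mathscr S(\lambda,\lambda'),\qquad
\P(\Phi(X_{N,\tn})=\lambda)\to1-\mathscr S(\lambda,\lambda').
\]
\end{proposition}

Put $U_{N,0}=0$. Let $T_{N,j}$ be the time of the first mutation after $U_{N,j-1}$, and let $U_{N,j}:=T_{N,j}+\tn$. The interval $[U_{N,j-1},U_{N,j}]$ is the $j$th \textit{round}. We call it \textit{regular} if the earlier rounds are regular, $T_{N,j}<\infty$, there is no mutation in $(T_{N,j},U_{N,j}]$, and exactly one type is present at time $U_{N,j}$. In that case, let $\Lambda_{N,j}$ be this type, let $M_{N,j}$ be the number of individuals at time $U_{N,j}$, and put
\[
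\sigma_{N,j}:=a_N(T_{N,j}-U_{N,j-1}).
\]
If the round is not regular, set all three variables equal to zero.

The type $\lambda'$ of the first mutant has law $K(\lambda,\cdot)$ and is independent of $(T_N,\mathscr L_N)$. Apply Proposition~\ref{prop_appearance}, the strong Markov property at $T_N$ and Proposition~\ref{prop_fixation}, and integrate over $\lambda'$ by dominated convergence. We find that, if $X_{N,0}=\lambda\one_{A_N}$ with $\lambda>\lambda_c$ and $\#A_N\to\infty$, then
\begin{equation}\label{eq_round}
d_{\mathrm{TV}}\big(\text{law of }(\sigma_{N,1},\Lambda_{N,1}),\,\pi_\lambda\big)+\P(M_{N,1}\le m)\xrightarrow{N\to\infty}0\qquad\text{for every }m.
\end{equation}

\subsection{Several rounds: proof of Theorem~\ref{thm_main}}

Now let $X_{N,0}\equiv\lambda_0$, $\Lambda_{N,0}=\lambda_0$ and $M_{N,0}=N^d$. Write $\Delta_{N,k}$ for the total variation distance between the laws of $(\sigma_{N,j},\Lambda_{N,j})_{1\le j\le k}$ and $(\sigma_j,\Lambda_j)_{1\le j\le k}$.

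\begin{lemma}\label{lem_rounds}
For every $k$, as $N\to\infty$, we have $\Delta_{N,k}\to0$ and $M_{N,k}\to\infty$ in probability.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Assume the statement for $k$, and choose $m_N\to\infty$, $m_N\le N^d$, with $\P(M_{N,k}<m_N)\to0$. Fix $m$. For $\lambda>\lambda_c$, let $g_N(\lambda)$ be the maximum of the left-hand side of \eqref{eq_round} over initial sets with at least $m_N$ elements; for $\lambda\le\lambda_c$, let $g_N(\lambda)=2$. Then $0\le g_N\le2$, and $g_N\to0$ pointwise on $(\lambda_c,\infty)$. By the strong Markov property at $U_{N,k}$, both $\Delta_{N,k+1}$ and $\P(M_{N,k+1}\le m)$ are at most
\[
\Delta_{N,k}+\P(M_{N,k}<m_N)+\E[g_N(\Lambda_{N,k})]
\le 3\Delta_{N,k}+\P(M_{N,k}<m_N)+\E[g_N(\Lambda_k)].
\]
Since $\Lambda_k\ge\lambda_0>\lambda_c$, this tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
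Let $k=k(N)\to\infty$ so slowly that $\Delta_{N,k}\to0$ and $ka_N\tn\to0$. Couple each $(X_{N,t})$ with one copy of the limiting chain so that, with probability tending to one, $(\sigma_{N,j},\Lambda_{N,j})=(\sigma_j,\Lambda_j)$ for all $j\le k$. We work on this event, on which the first $k$ rounds are regular.

In rescaled time these rounds cover $[0,\Sigma_k]$, and each spends at most $a_N\tn$ in the state $\ast$. Since $\Sigma_{k(N)}\to\infty$, this proves (a).

For $1\le j\le k$, let $\Sigma_{N,j}$ be the rescaled time at which one of the two types competing in round $j$ disappears, and put $\Sigma_{N,0}=0$. Then $\Sigma_j\le\Sigma_{N,j}\le\Sigma_j+ja_N\tn$, and $Z_{N,t}=\Lambda_{j-1}$ for $t\in[\Sigma_{N,j-1},\Sigma_{N,j})$. Let $\varphi_N$ be the increasing piecewise linear bijection of $[0,\infty)$ which maps $\Sigma_j$ to $\Sigma_{N,j}$ for $j\le k$ and has slope one afterwards. We have
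\[
\sup_{t\ge0}|\varphi_N(t)-t|\le ka_N\tn,\qquad Z_{N,\varphi_N(t)}=Z_t\quad\text{for }t<\Sigma_k.
\]
Hence $(Z_{N,t})\to(Z_t)$ in probability in the Skorokhod topology, which proves (b).
\end{proof}

\section{Preliminaries on the one-type and two-type processes}\label{s_prelim}

\subsection{Graphical construction}

Fix $0<\lambda<\lambda'$, and let $V$ be $\Z^d$ or $\Z^d_N$. (For statements about the one-type process, $\lambda'$ can be chosen freely.) Take independent Poisson processes on the time axis $\R$: \textit{death marks} at rate $1$ for each site, and \textit{basic arrows} at rate $\lambda$ and \textit{extra arrows} at rate $\lambda'-\lambda$ for each ordered pair of neighbors.

A \textit{path} moves forward in time, avoids death marks and may jump along arrows of either kind. We write $(y,s)\rsa(x,t)$ if these points are joined by a path using only basic arrows. The contact process with rate $\lambda$ started from $A$ is
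\[
\zeta^A_t:=\{x:(y,0)\rsa(x,t)\text{ for some }y\in A\},
\]
and we abbreviate $\zeta^1_t:=\zeta^V_t$.

The two-type process $\xi_t\in\{0,1,2\}^V$ is built as follows. A death mark sets its site to $0$. A basic arrow whose target is in state $0$ copies the state of its source to the target. An extra arrow does so only if the source is in state $2$. Thus types $1$ and $2$ have birth rates $\lambda$ and $\lambda'$. With $\xi^{(i)}_t:=\{x:\xi_t(x)=i\}$, these rules give
\begin{equation}\label{eq_inclusions}
\xi^{(1)}_t\subseteq\zeta_t^{\xi^{(1)}_0},\qquad\text{and}\qquad
\zeta^A_t\subseteq\xi^{(1)}_t\cup\xi^{(2)}_t\quad\text{if }A\subseteq\xi^{(1)}_0\cup\xi^{(2)}_0.
\end{equation}

\begin{lemma}[Monotonicity]\label{lem_monotone}
Order the states by $1\prec0\prec2$, and configurations site by site. Then $\xi_t$ can only increase if we increase $\xi_0$, add extra arrows, or turn basic arrows into extra arrows.
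\end{lemma}

\begin{proof}
Death marks preserve the order. An arrow does not change a target in one of the extreme states $1,2$, and gives a target in state $0$ a value which is non-decreasing in the state of the source. So arrows also preserve the order. Finally, the outcome of an extra arrow is at least the outcome of a basic arrow, and at least the outcome of no arrow.
\end{proof}

Let $v:=2d\lambda'\e^2$, and let $n\ge vt$ be a positive integer. Counting sequences of $n$ successive arrows shows that, for a given space-time point,
\begin{equation}\label{eq_speed}
\P(\text{some path of duration $\le t$ ending there makes $n$ or more jumps})\le\frac{(2d\lambda't)^n}{n!}\le\e^{-n}.
\end{equation}
The same holds for paths starting at the point. Put $h:=N/(8v)$. Coupling the constructions on $\Z^d$ and $\Z^d_N$ so that they agree on $Q(o,N/3)$, we obtain from \eqref{eq_speed} the following.\smallskip

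\noindent\textit{Transfer principle.} If an event is determined by the paths of duration at most $2h$ ending at $(o,0)$, together with the kinds of arrows they use, then its probabilities on $\Z^d$ and on $\Z^d_N$ differ by at most $C\e^{-cN}$.

\subsection{Depth and equilibrium}

For the rest of this section, $\lambda>\lambda_c$. The \textit{depth} of a space-time point is
\[
D(x,t):=\sup\{r\ge0:(y,t-r)\rsa(x,t)\text{ for some }y\},\qquad D:=D(o,0).
\]
By time reversal, $D$ has the law of the extinction time of $(\zeta^{\{o\}}_t)$. On $\Z^d$, the set $\{x:D(x,0)=\infty\}$ has law $\mu_\lambda$ and is almost surely infinite, and $\rho:=\P(D=\infty)>0$. The result we take from the literature is \cite[Part~I, Theorem~2.30]{L99}:
\begin{equation}\label{eq_input}
\text{on }\Z^d,\qquad\P(r\le D<\infty)\le C\e^{-cr}\quad\text{for all }r\ge0.
\end{equation}

\begin{lemma}\label{lem_depth}
On $\Z^d_N$, for $1\le r\le t$, we have $\P(r\le D<t)\le C\e^{-cr}+Ct\,\e^{-cN}$.
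\end{lemma}

\begin{proof}
By \eqref{eq_input} and the transfer principle, $\P(r\le D<2h)\le C\e^{-cr}+C\e^{-cN}$ for every $r\ge 0$. Suppose now that $2h\le D<t$, and let $j:=\lfloor D/h\rfloor-1$. Since
\[
D=jh+\max\{D(u,-jh):(u,-jh)\rsa(o,0)\},
\]
some site $u$ satisfies $h\le D(u,-jh)<2h$. For given $u$ and $j$ this has probability at most $C\e^{-cN}$, by the first bound with $r=h$. Sum over the at most $N^dt/h$ pairs $(u,j)$.
\end{proof}

On the torus, define
\[
\eta_t:=\{u:D(u,t)\ge N\}.
\]
This set has the translation invariant law $\mu_{\lambda,N}$, and it depends only on the graphical construction during $[t-N,t]$.

\begin{lemma}\label{lem_local}
As $N\to\infty$, we have $R_N(\lambda)\to R(\lambda)$, and the marginals of $\mu_{\lambda,N}$ and $\hat\mu_{\lambda,N}$ on any fixed ball converge to those of $\mu_\lambda$ and $\hat\mu_\lambda$. Under both $\mu_{\lambda,N}$ and $\hat\mu_{\lambda,N}$, the number of occupied sites tends to infinity in probability.
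\end{lemma}

\begin{proof}
Fix a ball $Q$ and $r\ge1$. By \eqref{eq_speed}, the law of $\{x\in Q:D(x,0)\ge r\}$ on the torus converges to its law on $\Z^d$. By Lemma~\ref{lem_depth} and \eqref{eq_input}, replacing $r$ by $N$ on the torus, or by $\infty$ on $\Z^d$, changes this set with probability at most $C\e^{-cr}\#Q+o(1)$. Letting $r\to\infty$ gives the convergence of $\mu_{\lambda,N}$. The other claims follow, since $q_\lambda$ is local and $\mu_\lambda$ and $\hat\mu_\lambda$ are concentrated on infinite sets.
\end{proof}

\subsection{The key estimate}

The next statement says that a population which does not die early takes over the torus. We prove it in Section~\ref{s_propagation}.

\begin{proposition}\label{prop_key}
Let $\lambda'>\lambda>\lambda_c$ and $t_N/N\to\infty$. On $\Z^d_N$,
\begin{align}
&\lim_{k\to\infty}\limsup_{N\to\infty}\ \max_{\xi_0}\ \P\big(\xi^{(2)}_k\ne\varnothing,\ \xi^{(1)}_{t_N}\ne\varnothing\big)=0,\label{eq_key_two}\\
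&\lim_{k\to\infty}\limsup_{N\to\infty}\ \max_{A}\ \P\big(\zeta^A_k\ne\varnothing,\ \zeta^A_{t_N}\ne\zeta^1_{t_N}\big)=0.\label{eq_key_one}
\end{align}
\end{proposition}

\begin{corollary}\label{cor_equilibrium}
Let $(t_N)$ be admissible. Let $A_N\subseteq\Z^d_N$ be independent of the graphical construction, with $\#A_N\to\infty$ in probability. Then $\P(\zeta^{A_N}_{t_N}\ne\eta_{t_N})\to0$. In particular, $\#\zeta^{A_N}_{t_N}\to\infty$ in probability.
\end{corollary}

\begin{proof}
Extinction by time $k$ requires a death mark on every site of $A_N$, so
\begin{equation}\label{eq_no_early}
\P(\zeta^{A_N}_k=\varnothing)\le\E\big[(1-\e^{-k})^{\#A_N}\big]\xrightarrow{N\to\infty}0.
\end{equation}
Hence $\P(\zeta^{A_N}_{t_N}\ne\zeta^1_{t_N})\to0$ by \eqref{eq_key_one}. Also, $\P(\zeta^1_{t_N}\ne\eta_{t_N})\le N^d\,\P(N\le D<t_N)\to0$ by Lemma~\ref{lem_depth}. The last claim follows from Lemma~\ref{lem_local}.
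\end{proof}

\section{Appearance of a mutant}\label{s_appearance}

Let $\lambda$ and $A_N$ be as in Proposition~\ref{prop_appearance}. We drop $\lambda$ from $b(\lambda)$, $R(\lambda)$, $R_N(\lambda)$ and $q_\lambda$, and take $N$ so large that $\delta_Nb<1$. Write $\zeta_t=\zeta^{A_N}_t$, and let $\mathcal N_t$ be the number of births in this process up to time $t$. Births at a site $u$ occur at rate $q(\zeta_t-u)\le2d\lambda$.

\begin{lemma}\label{lem_births}
For every $s>0$, we have $\delta_N\mathcal N_{s/a_N}\to Rs$ in probability.
\end{lemma}

\begin{proof}
Put $\bar q(A):=N^{-d}\sum_uq(A-u)$. The martingale $\mathcal N_t-N^d\int_0^t\bar q(\zeta_r)\,\dd r$ has variance $\E[\mathcal N_t]\le2d\lambda N^dt$. Therefore
\[
\E\bigg[\Big(\delta_N\mathcal N_{s/a_N}-\int_0^s\bar q(\zeta_{r/a_N})\,\dd r\Big)^2\bigg]\le2d\lambda s\,\delta_N\to0.
\]
By Corollary~\ref{cor_equilibrium} and dominated convergence, replacing $\zeta$ by $\eta$ changes the integral by an amount tending to zero in $L^1$. The new integral has mean $R_Ns\to Rs$. The values of its integrand at $r$ and $r'$ are independent when $|r-r'|>Na_N$, so its variance is at most $CsNa_N\to0$.
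\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_appearance}]
Mark each birth of $(\zeta_t)$ independently with probability $\delta_Nb$. The time and the landscape of the first marked birth have the law of $(T_N,\mathscr L_N)$. Given $(\zeta_t)$, a birth at time $t$ is the first marked one with probability $\delta_Nb\,(1-\delta_Nb)^{\mathcal N_{t-}}$. Integrating against the birth rates, we see that on $\{T_N<\infty\}$ the pair $(a_NT_N,\mathscr L_N)$ has density
\[
f_N(s,B)=b\,q(B)\,N^{-d}\sum_u\E\Big[(1-\delta_Nb)^{\mathcal N_{s/a_N}}\,\one\{\zeta_{s/a_N}-u=B\}\Big]
\]
with respect to the product of Lebesgue and counting measures. Compare it with
\[
\tilde f_N(s,B):=b\,q(B)\,N^{-d}\sum_u\E\Big[\e^{-bRs}\,\one\{\eta_{s/a_N}-u=B\}\Big]
=\frac{R_N}{R}\cdot bR\,\e^{-bRs}\,\hat\mu_{\lambda,N}(\{B\}).
\]
For each $s>0$, Lemma~\ref{lem_births} and Corollary~\ref{cor_equilibrium} give
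\[
\sum_B|f_N(s,B)-\tilde f_N(s,B)|\le2d\lambda b\Big(\E\big|(1-\delta_Nb)^{\mathcal N_{s/a_N}}-\e^{-bRs}\big|+2\,\P(\zeta_{s/a_N}\ne\eta_{s/a_N})\Big)\to0.
\]
Since $\sum_B\tilde f_N(s,B)\le2d\lambda b\,\e^{-bRs}$, dominated convergence yields $\int_0^\infty\sum_B(\tilde f_N-f_N)^+\,\dd s\to0$. The total mass of $f_N$ is at most one, and that of $\tilde f_N$ is $R_N/R\to1$. It follows that $f_N-\tilde f_N\to0$ in $L^1$ and that $\P(T_N<\infty)\to1$, which proves the proposition.
\end{proof}

\section{Fixation or loss of a mutant}\label{s_fixation}

\begin{proof}[Proof of Proposition~\ref{prop_fixation}]
Before $T_N$, mutations occur at total rate at most $2d\,a_N(\lambda b(\lambda)+\lambda'b(\lambda'))$. Since $a_N\tn\to0$, we have $\P(T_N\le\tn)\to0$. The adaptive process can be coupled with a two-type process so that they agree before $T_N$. It therefore suffices to prove the remaining claims for the two-type process. Recall from Lemma~\ref{lem_local} that $\#B_N\to\infty$ in probability.\smallskip

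\noindent\textit{Stronger mutant: $\lambda'>\lambda$.}
Take $\xi^{(1)}_0=B_N$ and $\xi^{(2)}_0=\{o\}$. By \eqref{eq_inclusions} and Corollary~\ref{cor_equilibrium},
\begin{equation}\label{eq_large}
\#\big(\xi^{(1)}_{\tn}\cup\xi^{(2)}_{\tn}\big)\ge\#\zeta^{B_N}_{\tn}\to\infty\quad\text{in probability}.
\end{equation}
Let $p_{N,k}:=\P(\xi^{(2)}_k\ne\varnothing)$, and fix $k$. Apply \eqref{eq_speed} first to the paths starting at $(o,0)$, and then to the paths ending in a large ball at time $k$. This shows that restricting the process to $Q(o,r)$ changes $p_{N,k}$ by an amount which tends to zero as $r\to\infty$, uniformly in $N\ge3r$. The same is true on $\Z^d$. By Lemma~\ref{lem_local}, $p_{N,k}$ thus converges to the corresponding probability on $\Z^d$, with residents drawn from $\hat\mu_\lambda$. Consequently,
\[
\lim_{k\to\infty}\lim_{N\to\infty}p_{N,k}=\mathscr S(\lambda,\lambda').
\]
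As soon as $\tn\ge k$,
\[
\P(\xi^{(1)}_{\tn}=\varnothing)\ge p_{N,k}-\P(\xi^{(2)}_k\ne\varnothing,\ \xi^{(1)}_{\tn}\ne\varnothing),\qquad
\P(\xi^{(2)}_{\tn}=\varnothing)\ge1-p_{N,k}.
\]
By \eqref{eq_key_two}, the lower limits of the two left-hand sides are at least $\mathscr S(\lambda,\lambda')$ and $1-\mathscr S(\lambda,\lambda')$. By \eqref{eq_large}, the probability that both types are extinct tends to zero. Hence these lower bounds are the limits, as required.\smallskip

\noindent\textit{Weaker mutant: $\lambda'<\lambda$.}
Now the residents are type $2$ and the mutant is type $1$. First raise the birth rate of the mutant to some $\lambda''$ with $\max(\lambda',\lambda_c)<\lambda''<\lambda$, so that Section~\ref{s_prelim} applies to the pair $(\lambda'',\lambda)$. As in \eqref{eq_no_early}, $\P(\xi^{(2)}_k=\varnothing)\to0$ for each $k$. Thus $\P(\xi^{(1)}_{\tn}=\varnothing)\to1$ by \eqref{eq_key_two}. As in \eqref{eq_large}, it follows that $\#\xi^{(2)}_{\tn}\to\infty$ in probability.

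To restore the rate $\lambda'$, turn each basic arrow into an extra arrow independently with probability $1-\lambda'/\lambda''$. By Lemma~\ref{lem_monotone}, both conclusions persist. Since $\mathscr S(\lambda,\lambda')=0$, the proof is complete.
\end{proof}

\section{Propagation of the stronger type}\label{s_propagation}

It remains to prove Proposition~\ref{prop_key}. In this section $\lambda'>\lambda>\lambda_c$, and all space-time points that we name have integer times.

\subsection{Forcing and ancestors}

Say that $(y,s)$ \textit{forces} $(x,t)$ if $(y,s)\rsa(x,t)$ and, for every configuration at time $s$ with a $2$ at $y$, the two-type process run from that configuration has a $2$ at $(x,t)$. This relation is transitive. It is determined by the paths of duration at most $t-s$ ending at $(x,t)$, with the kinds of arrows they use.

Suppose that $D(x,t)\ge t-s>0$. At time $s$, place on every site an individual labeled by that site. Let this population evolve using only death marks and basic arrows, with births onto empty sites only, and with labels inherited. Then $(x,t)$ is occupied. We call its label the \textit{ancestor} of $(x,t)$ at time $s$. This definition commutes with the symmetries of the lattice.

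\begin{lemma}\label{lem_ancestor}
If $y$ is the ancestor of $(x,t)$ at time $s$, then $(y,s)$ forces $(x,t)$.
\end{lemma}

\begin{proof}
The line of descent shows that $(y,s)\rsa(x,t)$. Read the label $y$ as type $2$ and all other labels as type $1$. This gives the two-type process with the extra arrows erased, started from the smallest configuration with a $2$ at $y$. It has a $2$ at $(x,t)$, and Lemma~\ref{lem_monotone} applies.
\end{proof}

\subsection{A backward random walk with drift}

We first work on $\Z^d$. Call a point \textit{rooted} if its depth is infinite. Let $E$ be the event that $(o,0)$ is rooted, and let $\bar\P:=\P(\,\cdot\mid E)$. Denote by $H$ the graphical construction at negative times, and by $\mathcal F_s$ the completed $\sigma$-algebra that it generates during $[-s,0]$. Let $H^{y,s}$ be the part of $H$ before time $-s$, translated so that $(y,-s)$ becomes $(o,0)$.

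\begin{lemma}[One step]\label{lem_step}
Let $w\in\Z^d$ with $|w|=1$. There are functions $Y\in\Z^d$ and $\tau\in\{1,2,\dots\}$ of $H$, defined on $E$, such that under $\bar\P$:
\begin{itemize}
\item[(a)] $(Y,-\tau)$ is rooted and forces $(o,0)$;
\item[(b)] $\tau$ and $|Y|$ have exponential tails;
\item[(c)] $H^{Y,\tau}$ has the same law as $H$ and is independent of $(Y,\tau)$;
\item[(d)] $\bar\E[Y]=\gamma w$ for some $\gamma>0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{The fork.}
Let $z:=Lw$, where the integer $L\ge2$ will be chosen at the end. Let $F\in\mathcal F_1$ be the event that
\[
\{y:(y,-1)\rsa(o,0)\}=\{z,-z\}\quad\text{and both $(z,-1)$ and $(-z,-1)$ force $(o,0)$}.
\]
It is invariant under changing the sign of any coordinate. To see that $\P(F)>0$, consider the segment $I:=\{jw:|j|\le L\}$. Prescribe that, during $[-1,0]$, the death marks on $I$ and the arrows with target in $I$ are exactly the following, in chronological order:
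\begin{itemize}
\item one death mark on each site of $I\setminus\{z,-z\}$;
\item basic arrows leading step by step from $z$ to $w$, and from $-z$ to $-w$;
\item an extra arrow from $w$ to $o$, then a basic arrow from $-w$ to $o$, then a basic arrow from $w$ to $o$.
\end{itemize}
This has positive probability, and the paths from time $-1$ to $(o,0)$ that use only basic arrows start exactly at $\pm z$. A $2$ at $z$ reaches $o$ by the extra arrow. A $2$ at $-z$ reaches $o$ by the next arrow, unless $o$ is already in state $2$. So $F$ occurs.\smallskip

\noindent\textit{Successive trials.}
Put $s_1=1$. Trial $j$ takes place if $s_j$ has been defined and $D\ge s_j$. In that case, let $y_j$ be the ancestor of $(o,0)$ at time $-s_j$, with one exception:
\[
\text{on $F$, we take $y_1:=z$.}
\]
In all cases $(y_j,-s_j)$ forces $(o,0)$. If this point is rooted, the trial succeeds, and we stop and put $(Y,\tau):=(y_j,s_j)$. Otherwise we define
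\[
s_{j+1}:=s_j+\lceil D(y_j,-s_j)\rceil.
\]

Let $G_j(y,s)$ be the event that trial $j$ takes place with $(y_j,s_j)=(y,s)$. Each failure has been observed by the time the next trial starts, so $G_j(y,s)\in\mathcal F_s$. The depth of $(y,-s)$ is a function of $H^{y,s}$, which is independent of $\mathcal F_s$. By \eqref{eq_input} and $\rho>0$, we can fix $\theta>0$ with
\[
\phi:=\E[\e^{\theta\lceil D\rceil};\,D<\infty]<1.
\]
Induction on $j$ gives $\E[\e^{\theta s_j};\text{ trial $j$ takes place}\mid\mathcal F_1]\le\e^\theta\phi^{j-1}$. In particular, there are almost surely finitely many trials. On $E$ they can only end with a success, and conversely a success implies $E$. This proves (a). Summing over $j$, we also obtain
\begin{equation}\label{eq_tau}
\P(E,\ \tau>t\mid\mathcal F_1)\le\frac{\e^{\theta}}{1-\phi}\,\e^{-\theta t},
\end{equation}
a bound which does not depend on $L$. By \eqref{eq_speed}, $\P(E,\,|Y|\ge n)\le\P(E,\,\tau>n/v)+\e^{-n}$, so (b) holds. For a measurable set $\Gamma$ of graphical constructions,
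\[
\P\big(E,\ (Y,\tau)=(y,s),\ H^{y,s}\in\Gamma\big)=\sum_j\P(G_j(y,s))\cdot\P(E,\ H\in\Gamma).
\]
This product form gives (c).\smallskip

\noindent\textit{The drift.}
The whole procedure commutes with changing the sign of a coordinate orthogonal to $w$, so $\bar\E[Y]$ is a multiple of $w$. On $F^c$ it also commutes with $x\mapsto-x$, so $\E[Y;\,E\cap F^c]=0$. It remains to show that $\E[Y\cdot w;\,E\mid F]>0$ for large $L$.

On $F$, the event $E$ can occur in two ways. The first is that $(z,-1)$ is rooted. This has conditional probability $\rho$, and then $Y=z$. The second is the event
\[
E':=\{(-z,-1)\text{ is rooted and }(z,-1)\text{ is not}\},
\]
which is independent of $F$. The graphical construction is mixing under spatial translations, so $\P(E')\to\rho(1-\rho)$ as $L\to\infty$.

On $F\cap E'$, a path realizing $(Y,-\tau)\rsa(o,0)$ cannot visit $(z,-1)$, since that point would then be rooted. Hence $(Y,-\tau)\rsa(-z,-1)$, and \eqref{eq_speed} gives
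\[
\P(E',\ |Y+z|\ge n\mid F)\le\P(E,\ \tau>n/v\mid F)+\e^{-n}.
\]
By \eqref{eq_tau}, it follows that $\E[|Y+z|;\,E'\mid F]\le C$, with $C$ independent of $L$. Altogether,
\[
\E[Y\cdot w;\,E\mid F]\ge\rho L-\P(E')L-C=(\rho^2+o(1))L\qquad\text{as }L\to\infty.
\]
We fix $L$ for which this is positive.
\end{proof}

By the symmetry of the lattice, we can take $\gamma$ and the law of $\tau$ to be the same for all $2d$ directions $w$. Define
\[
\kappa:=2\,\bar\E[\tau],\qquad\beta:=\frac{\gamma}{2\kappa},\qquad t^*:=\lceil dN/\beta\rceil,
\]
and
\[
W_n(w):=\{(y,s)\in\Z^d\times\Z:\ |y-\gamma nw|\le\gamma n/2,\ 1\le s\le\kappa n\}.
\]

\begin{lemma}[Many steps, on the torus]\label{lem_walk}
Let $N$ be large, $u\in\Z^d_N$, $|w|=1$, $1\le t\le t^*$ and $n:=\lfloor\sqrt t\rfloor$. Outside an event of probability at most $C\e^{-c\sqrt t}$, the following holds: if $D(u,t)\ge t$, then there is $(y,s)\in W_n(w)$ such that $(u+y,t-s)$ has depth at least $t$ and forces $(u,t)$.
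\end{lemma}

\begin{proof}
On $\Z^d$, under $\bar\P$, apply Lemma~\ref{lem_step} to $H$, then to $H^{Y,\tau}$, and so on. By (c), the steps are independent copies of $(Y,\tau)$. Let $(y,s)$ be the sum of the first $n$ steps. By (a) and transitivity, $(y,-s)$ is rooted and forces $(o,0)$. By (b), (d) and Chernoff's bound, $(y,s)\in W_n(w)$ with probability at least $1-C\e^{-cn}$. Together with \eqref{eq_input}, this shows that the event
\[
\{D\ge n,\text{ and no $(y,-s)$ with $(y,s)\in W_n(w)$ and $D(y,-s)\ge n$ forces $(o,0)$}\}
\]
has probability at most $C\e^{-cn}$.

This event is determined by the paths of duration at most $(\kappa+1)n$ ending at $(o,0)$. Since $n\le C\sqrt N$, the transfer principle applies for large $N$, and gives a bound of the same form on the torus. There, by Lemma~\ref{lem_depth}, the probability that some $(y,s)\in W_n(w)$ has $n\le D(y,-s)<t$ is at most
\[
Cn^{d+1}(\e^{-cn}+t\,\e^{-cN}).
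\]
As $t\le CN$, this is also bounded by $C\e^{-c\sqrt t}$. Finally, translate $(o,0)$ to $(u,t)$.
\end{proof}

\subsection{Competition in $\Z^d_N$: proof of Proposition~\ref{prop_key}}

\begin{lemma}[Takeover from a ball]\label{lem_takeover}
For every $\varepsilon>0$ there is $m$ such that, for large $N$, the following holds on $\Z^d_N$ with probability at least $1-\varepsilon$:
\[
\zeta^{Q(o,m)}_{t^*}=\zeta^1_{t^*},\qquad\text{and}\qquad\xi^{(1)}_{t^*}=\varnothing\ \text{ whenever }\xi_0\equiv2\text{ on }Q(o,m).
\]
\end{lemma}

\begin{proof}
Consider the cone
\[
\mathcal C:=\{(u,t)\in\Z^d_N\times\{0,1,\dots,t^*\}:|u|\le\beta t\}.
\]
It contains $\Z^d_N\times\{t^*\}$. Call a point $(u,t)\in\mathcal C$ \textit{live} if $u\in\zeta^1_t$, that is, if $D(u,t)\ge t$.

Given $(u,t)\in\mathcal C$, choose a representative $x\in\Z^d$ of $u$ with $|x|=|u|$. Let $w$ be a unit vector which points towards zero along a coordinate of $x$ of largest absolute value (any unit vector if $x=o$). Put $n=\lfloor\sqrt t\rfloor$ and take $(y,s)\in W_n(w)$. If $|x|\ge d\gamma n$, then $|x+\gamma nw|=|x|-\gamma n$, and so
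\[
|x+y|\le|x|-\gamma n/2\le\beta t-\beta\kappa n\le\beta(t-s).
\]
If $|x|<d\gamma n$, then
\[
|x+y|\le(d+2)\gamma n\le\beta(t-\kappa n)\le\beta(t-s),
\]
provided that $t>t_0$ for a large constant $t_0$. In both cases $(u+y,t-s)\in\mathcal C$.

The cone has at most $Ct^d$ points at time $t\ge1$. Increase $t_0$, independently of $N$, so that the bounds of Lemma~\ref{lem_walk}, summed over all points of $\mathcal C$ with $t>t_0$, total less than $\varepsilon/2$. Then, with probability at least $1-\varepsilon/2$, every live point of $\mathcal C$ with $t>t_0$ is forced by a live point of $\mathcal C$ at a strictly earlier time. By transitivity,
\begin{equation}\label{eq_chain}
\text{every live point at time $t^*$ is forced by a live point of $\mathcal C_0:=\mathcal C\cap\{t\le t_0\}$.}
\end{equation}

The size of $\mathcal C_0$ is bounded in $N$. By \eqref{eq_speed}, we can choose $m$ such that, with probability at least $1-\varepsilon/2$, every path from time $0$ to $\mathcal C_0$ starts in $Q(o,m)$. Suppose that this and \eqref{eq_chain} both hold, and let $\xi_0\equiv2$ on $Q(o,m)$. Every live point $(u,t)\in\mathcal C_0$ then satisfies
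\[
u\in\zeta^{Q(o,m)}_t\qquad\text{and}\qquad\xi_t(u)=2,
\]
the latter because \eqref{eq_inclusions} excludes the states $1$ and $0$. Both properties pass from a point to any point that it forces. By \eqref{eq_chain}, they hold at time $t^*$ for every $u\in\zeta^1_{t^*}$. Since $\xi^{(1)}_{t^*}\subseteq\zeta^1_{t^*}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_key}]
Fix $\varepsilon>0$, and take $m$ from Lemma~\ref{lem_takeover}. There is $p>0$, independent of large $N$, such that an individual at $u$ fills $Q(u,m)$ with its own type in one unit of time with probability at least $p$, whatever the rest of the configuration. Indeed, prescribe a death mark at each other site of the ball, followed by basic arrows along a spanning tree, in order of distance from $u$, with no other death marks on the ball and no other arrows with target in it.

Let $\nu$ be the first integer time at which $\xi^{(2)}$ contains a ball of radius $m$. The Markov property at times $0,1,\dots,k-1$ gives
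\[
\P(\xi^{(2)}_k\ne\varnothing,\ \nu>k)\le(1-p)^k.
\]
On $\{\nu\le k\}$, apply Lemma~\ref{lem_takeover} to the graphical construction after time $\nu$, centered at that ball. With conditional probability at least $1-\varepsilon$, type $1$ is absent from time $\nu+t^*$ on. Since $k+t^*\le t_N$ for large $N$, the upper limit in \eqref{eq_key_two} is at most $(1-p)^k+\varepsilon$. This proves \eqref{eq_key_two}.

For \eqref{eq_key_one}, define $\nu$ with $\zeta^A$ in place of $\xi^{(2)}$. After time $\nu$, both $\zeta^A$ and $\zeta^1$ lie between the two contact processes started at time $\nu$ from the ball and from the whole torus. By Lemma~\ref{lem_takeover}, these agree from time $\nu+t^*$ on with conditional probability at least $1-\varepsilon$. We conclude as before.
\end{proof}

\end{document}
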